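\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathrm{RT}}
\newcommand{\RTl}{\mathrm{RT}_{\mathrm{list}}}

\begin{document}
\title{Avoiding fractional powers with lists\\ costs at most two letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Dejean's theorem, for $k\ge5$ there is an infinite word over $k$ letters with no factor of exponent greater than $k/(k-1)$, and this bound is optimal. We study the list version, in which every position has its own alphabet. We prove that, for every $k\ge2$, arbitrary lists of size $k+2$ admit an infinite word with no factor of exponent greater than $k/(k-1)$, and at least $2^n$ such words of length $n$. Thus every power that is avoidable over $k$ letters is avoidable from lists of size $k+2$. The usual counting argument needs about $2\sqrt k$ additional letters. The infinite word can be built even if an adversary chooses each list at the last moment, and in that setting we show that at least one additional letter is necessary for large $k$.

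We also prove that for every $k\ge7$ and every length, the number of square-free words chosen from lists of size $k$ is minimal exactly when all the lists are identical. None of the proofs uses a computer.
\end{abstract}

\section{Introduction}
The \emph{exponent} of a non-empty word is its length divided by its smallest period. For instance, $onion$ has exponent $5/3$ and $murmur$ has exponent $2$. A word of the form $uu$ with $u$ non-empty is a \emph{square}. Thue constructed an infinite ternary word that is \emph{square-free}, that is, none of whose factors is a square \cite{Thue06}.

Dejean asked how small the exponents can be made over $k$ letters \cite{Dejean}. The \emph{repetition threshold} $\RT(k)$ is the infimum of the reals $\alpha$ such that some infinite word over $k$ letters has no factor of exponent greater than $\alpha$. We have $\RT(2)=2$, $\RT(3)=7/4$, $\RT(4)=7/5$, and
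$$\RT(k)=\frac{k}{k-1}\qquad\text{for all }k\ge5\,.$$
The proof took nearly forty years. Its main steps include Pansiot's encoding \cite{Pansiot}, Carpi's solution for large alphabets \cite{Carpi}, and the computer-assisted treatment of the last cases by Currie and Rampersad \cite{CR} and by Rao \cite{Rao}. These proofs use explicit morphisms, which require the same letters to be available everywhere.

In the \emph{list version} of an avoidability problem, the $i$-th letter must be taken from a prescribed set $L_i$. This version comes from the study of nonrepetitive colorings of graphs (see the survey \cite{Wood}). Grytczuk, Przyby\l o and Zhu proved that squares can be avoided with lists of size $4$, one more than in Thue's theorem \cite{GPZ}. Shorter proofs were given in \cite{GKM,Ros20}. Rosenfeld showed that lists of size $3$ suffice when they are drawn from four symbols \cite{Ros22}, and he recently removed this restriction \cite{Ros26}. Bui and Rosenfeld proved that cubes can be avoided with lists of size $2$ \cite{BR}. The last three results rely on large computations. Those of \cite{BR,Ros26} also hold \emph{online}, that is, when an adversary chooses $L_{i+1}$ after seeing the first $i$ letters.

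Each of these results treats a single exponent. They suggest a general principle: lists should be no harder to handle than a fixed alphabet of the same size. Let $\RTl(k)$ be the infimum of the reals $\alpha$ such that every sequence of lists of size $k$ admits an infinite word with no factor of exponent greater than $\alpha$. The principle has a qualitative and a quantitative form.

\begin{question}\label{qdejean}
Is $\RTl(k)=\RT(k)$ for all $k$?
\end{question}

\begin{question}\label{qcount}
Among all sequences of lists of size $k$, do identical lists minimize the number of square-free words of length $n$?
\end{question}

Question \ref{qcount} was raised for $k=3$ in the conclusion of \cite{Ros22}, where a positive answer is suspected. For Question \ref{qdejean}, the best bound we know of comes from the counting argument of \cite{Ros20,Ros21}. It avoids the exponents greater than $1+1/m$ with lists of size at least $m+2\sqrt m$, whereas a fixed alphabet needs $m+1$ letters for $m\ge4$. Our main result replaces this unbounded gap by $2$.

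\begin{theorem}\label{main}
Let $m\ge1$ and $k\ge m+3$ be integers. Let $s=k-m+1$ and
$$\beta=\frac{s+\sqrt{s^2-4s}}{2}\ge2\,.$$
For every sequence of lists of size $k$ and every $n$, at least $\beta^n$ words of length $n$ respect the lists and have no factor of exponent greater than $1+1/m$. In particular, there is an infinite such word.
\end{theorem}

\begin{corollary}\label{twoletters}
Let $k\ge2$ and $\alpha>1$. If the factors of exponent greater than $\alpha$ (resp.\ at least $\alpha$) can be avoided over $k$ letters, then they can be avoided with any lists of size $k+2$. Moreover, for all $k\ge4$,
$$\frac{k}{k-1}\le\RTl(k)\le\frac{k-2}{k-3}\,.$$
\end{corollary}

The infinite word of Theorem \ref{main} can also be built online. In that setting our bound is within one letter of the truth for large $k$, and the answer to Question \ref{qdejean} is negative.

\begin{theorem}\label{online}
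\begin{enumerate}
\item[(a)] For every $m\ge1$, there is a polynomial-time online strategy that avoids the exponents greater than $1+1/m$ with lists of size $m+3$.
\item[(b)] For every $k\ge38$, an online adversary using lists of size $k$ can force a factor of exponent at least $\frac{k-1}{k-2}$, which is greater than $\RT(k)$.
\end{enumerate}
\end{theorem}

Finally, we answer Question \ref{qcount} for all but finitely many list sizes.

\begin{theorem}\label{extremal}
Let $k\ge7$ and let $L_1,\ldots,L_n$ be lists of size $k$. The number of square-free words of length $n$ that respect these lists is at least the number of square-free words of length $n$ over $k$ letters. Equality holds if and only if $L_1=\cdots=L_n$.
\end{theorem}

This is an analogue for words of Donner's theorem, which says that identical lists minimize the number of proper colorings of a graph when the lists are large enough \cite{Donner}. Here the bound on the list size does not depend on $n$.

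We do not fully settle either question. Question \ref{qdejean} remains open by two letters, and Question \ref{qcount} remains open for $3\le k\le6$, which includes the case considered in \cite{Ros22}.

Our counting follows the inductive scheme of \cite{Ros20}. Our online strategy uses a potential function, as in \cite{Miller,RS,BR,Ros26}. The new point behind Theorem \ref{main} is that the periods do not have to be paid for one by one. In the words that we build, equal letters are far apart, so a single letter of a repetition identifies its period among $m$ consecutive candidates. For Theorem \ref{extremal}, we remove the changes of list one at a time and show that each removal decreases the number of words.

Section \ref{secdef} contains the definitions. We prove Theorem \ref{extremal} in Section \ref{secsquares}, where we also recall the counting argument. We prove Theorem \ref{main} in Section \ref{secmain} and Theorem \ref{online} in Section \ref{seconline}. In Section \ref{secconcl}, we show that Corollary \ref{twoletters} has no analogue for general patterns, and we discuss what remains open.

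\section{Definitions and notations}\label{secdef}
The $i$-th letter of a word $w$ is $w_i$. A \emph{$k$-list assignment} is a finite or infinite sequence $L=(L_1,L_2,\ldots)$ of sets of size $k$. A word $w$ \emph{respects} $L$ if $w_i\in L_i$ for every position $i$ of $w$.

Let $p,e\ge1$. A word $w$ has a \emph{repetition of period $p$ and excess $e$} ending at position $n$ if $n\ge p+e$ and
$$w_i=w_{i-p}\qquad\text{for all }n-e<i\le n\,.$$
For an integer $m\ge1$, we say that $w$ is \emph{$m$-separated} if all its repetitions satisfy $p\ge me$, or equivalently $e\le\lfloor p/m\rfloor$. This is the same as saying that $w$ has no factor of exponent greater than $1+1/m$. In particular, two occurrences of a letter in an $m$-separated word are at distance at least $m$.

In an occurrence of a square $zz$, the \emph{period} is $|z|$. Two of its positions at distance $|z|$ are called \emph{partners}. Every position of the square has exactly one partner, which carries the same letter.

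\section{The number of square-free words}\label{secsquares}
In this section we fix $k\ge7$ and we let
$$\gamma=k-\frac54\,,\qquad\theta=\frac1\gamma\le\frac4{23}\,,\qquad\rho=\frac k\gamma\le\frac{28}{23}\,.$$
We write $N(L_1,\ldots,L_n)$ for the number of square-free words of length $n$ that respect $L_1,\ldots,L_n$. We write $c_n$ for the number of square-free words of length $n$ over $k$ letters.

The first inequality of the next lemma is the counting argument of \cite{Ros20}.

\begin{lemma}\label{ratio}
Let $L$ be a $k$-list assignment and let $N_i=N(L_1,\ldots,L_i)$, with $N_0=1$. For every $j\ge1$ we have $N_j\ge\gamma N_{j-1}$. Moreover, for every $a\in L_j$, more than $\frac34N_{j-1}$ of the words counted by $N_j$ end with $a$.
\end{lemma}
\begin{proof}
We use induction on $j$. Append a letter of $L_j$ to a word counted by $N_{j-1}$. If the result is not square-free, then it ends with a square of some period $p$. Given $p$, it is determined by its prefix of length $j-p$, which is square-free. By the induction hypothesis $N_{j-p}\le\theta^{p-1}N_{j-1}$, so
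$$N_j\ge\Bigl(k-\sum_{p\ge1}\theta^{p-1}\Bigr)N_{j-1}\ge\Bigl(k-\frac{23}{19}\Bigr)N_{j-1}\ge\gamma N_{j-1}\,.$$

If the appended letter is $a$, then the prefix of length $j-p$ also ends with $a$. The word is then determined by its prefix of length $j-p-1$. Hence the number of square-free words ending with $a$ is at least
$$\Bigl(1-\sum_{p\ge1}\theta^{p}\Bigr)N_{j-1}\ge\frac{15}{19}N_{j-1}>\frac34N_{j-1}\,.\qedhere$$
\end{proof}

We now show that the last change of list can only increase the number of words.

\begin{lemma}\label{lastchange}
Let $j,t\ge1$, let $L_1,\ldots,L_j$ be lists of size $k$, and let $K=L_j$. For every set $K'\ne K$ of size $k$,
$$N(L_1,\ldots,L_j,\underbrace{K',\ldots,K'}_{t})>N(L_1,\ldots,L_j,\underbrace{K,\ldots,K}_{t})\,.$$
\end{lemma}
\begin{proof}
Let $D=K\setminus K'$, $X=K'\setminus K$ and $d=|D|=|X|\ge1$. Let $\psi:K'\to K$ be a bijection that fixes $K\cap K'$, applied to words letter by letter. Let $U$ be the set of square-free words of length $j$ that respect $L_1,\ldots,L_j$, and let $V$ be the set of square-free words of length $t$ over $K'$. We keep the notation $N_i$ of Lemma \ref{ratio}. We define three subsets of $U\times V$:
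\begin{itemize}
\item $P$ is the set of pairs $(u,v)$ such that $u\psi(v)$ is square-free,
\item $Q$ is the set of pairs $(u,v)$ such that $u_j\in D$ and $\psi(v_1)=u_j$,
\item $B$ is the set of pairs $(u,v)$ such that $uv$ contains a square in which a position of $u$ carries a letter of $X$ and has its partner in $v$.
\end{itemize}
The sets $P$ and $Q$ are disjoint, and $|P|$ is the right-hand side of the desired inequality.

We claim that $uv$ is square-free for every $(u,v)\in(P\cup Q)\setminus B$. Suppose that $(u,v)\notin B$ and that $uv$ contains a square. This square contains the positions $j$ and $j+1$, because $u$ and $v$ are square-free.

Whenever two partners lie on different sides of the junction between $u$ and $v$, their letter is in $K'\setminus X$, so it is fixed by $\psi$. The same positions therefore form a square in $u\psi(v)$, and $(u,v)\notin P$.

Now assume that $(u,v)\in Q$. The letter $u_j$ does not occur in $v$, so the position $j$ is in the second half of the square. So is the position $j+1$, whose partner is therefore in $u$. But $v_1\in X$, which contradicts $(u,v)\notin B$. This proves the claim.

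The left-hand side of the desired inequality is thus at least $|P|+|Q|-|B|$, and it remains to show that $|Q|>|B|$. Let
$$M=\frac{N_{j-1}\,c_t}{k}\,.$$
By symmetry, exactly $c_t/k$ words of $V$ start with a given letter of $K'$. Lemma \ref{ratio} then gives
\begin{equation}\label{gain}
|Q|>\tfrac34\,dM\,.
\end{equation}

To bound $|B|$ we use two estimates, both consequences of Lemma \ref{ratio}.
\begin{enumerate}
\item[(i)] Let $z$ be a word with $1\le|z|\le t'\le t$. The number of square-free words of length $t'$ over $K'$ with prefix $z$ is at most
$$\frac{c_{t'-|z|+1}}{k}\le\theta^{\,t-t'+|z|-1}\,\frac{c_t}{k}\,.$$
Indeed, deleting the first $|z|-1$ letters leaves a square-free word with a prescribed first letter.
\item[(ii)] Let $1\le i\le i+r\le j$. The number of square-free words of length $i+r$ that respect the lists and have a prescribed $i$-th letter is at most
$$N_{i-1}k^r\le\theta^{\,j-i-r}\rho^rN_{j-1}\,.$$
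\end{enumerate}

Consider a square witnessing that $(u,v)\in B$. Let $p$ be its period and let $h$ be the number of its letters that lie in $u$, so that $1\le h\le2p-1$. Let $i$ be a position of $u$ that carries a letter $x\in X$ and has its partner in $v$. We have $i<j$, since $x\notin L_j$. We fix $p$, $h$, $i$ and $x$, and we count the corresponding pairs $(u,v)$.

\paragraph{Case $h\le p$.}
Let $r=j-i$, so that $1\le r\le h-1$. By (ii) there are at most $\rho^rN_{j-1}$ choices for $u$. Let $z$ be the suffix of length $h$ of $u$. Then $v=yzyv'$ with $|y|=p-h$. The word $v$ is determined by its suffix $zyv'$, which has length $t-p+h$ and prefix $z$. By (i) there are at most $\theta^{p-1}c_t/k$ choices for $v$. This gives at most $\theta^{p-1}\rho^rM$ pairs.

\paragraph{Case $h>p$.}
Let $\ell=2p-h$ be the number of letters of the square that lie in $v$, so that $1\le\ell\le p-1$. The first half of the square ends at position $j-p+\ell$. Since $i+p>j$, we can write this position as $i+r$ with $0\le r\le\ell-1$. The prefix of length $i+r$ of $u$ determines the rest of $u$ and the first $\ell$ letters of $v$. By (ii) there are at most $\theta^{p-\ell}\rho^rN_{j-1}$ choices for this prefix. By (i) there are then at most $\theta^{\ell-1}c_t/k$ choices for $v$. Again this gives at most $\theta^{p-1}\rho^rM$ pairs.

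\medskip
For a fixed $p$, the sum of $\rho^r$ over all choices of $h$ and $i$ is at most
$$\sum_{h=2}^{p}\sum_{r=1}^{h-1}\rho^r+\sum_{\ell=1}^{p-1}\sum_{r=0}^{\ell-1}\rho^r=(1+\rho)\sum_{0\le r<\ell<p}\rho^r\,.$$
We sum over $p$ and over the $d$ choices of $x$ to obtain
$$|B|\le dM(1+\rho)\sum_{0\le r<\ell<p}\theta^{p-1}\rho^r=dM\,\frac{(1+\rho)\,\theta}{(1-\theta)^2(1-\rho\theta)}\,.$$
The last fraction increases with $\theta$ and $\rho$. For $\theta=4/23$ and $\rho=28/23$ it equals $107916/150537<3/4$. Together with \eqref{gain}, this yields $|Q|>|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
We use induction on the number of indices $j<n$ such that $L_j\ne L_{j+1}$. If there is none, the number of words is $c_n$. Otherwise, let $j$ be the largest one and replace each of $L_{j+1},\ldots,L_n$ by $L_j$. This removes one such index and, by Lemma \ref{lastchange}, strictly decreases the number of words.
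\end{proof}

\section{Proof of the main result}\label{secmain}
We group the periods in blocks of $m$ consecutive integers. The \emph{class} of a period $p$ is $\lfloor p/m\rfloor$. A word is $m$-separated exactly when, for every $q\ge0$, it has no repetition of excess $q+1$ whose period is in class $q$. The following observation lets us treat a whole class as if it were a single period.

\begin{lemma}\label{oneperiod}
Let $u$ be an $m$-separated word of length $n\ge1$. Each class contains at most one period $p$ such that $1\le p<n$ and $u_{n-p}=u_n$, and class $0$ contains none.
\end{lemma}
\begin{proof}
One such period in class $0$, or two such periods in the same class, would give two occurrences of the letter $u_n$ at distance less than $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $s\ge4$, and $\beta$ is a root of $x^2-sx+s$. Hence
\begin{equation}\label{betaeq}
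s-\frac{\beta}{\beta-1}=\beta\,.
\end{equation}
Fix a $k$-list assignment $L$, and let $T_n$ be the set of $m$-separated words of length $n$ that respect $L$. We prove by induction on $n\ge0$ that
$$|T_{n+1}|\ge\beta\,|T_n|\,.$$
The induction hypothesis gives
\begin{equation}\label{ih}
|T_{n-i}|\le\beta^{-i}|T_n|\qquad\text{for all }0\le i\le n\,.
\end{equation}

Let $G$ be the set of words $ua$ such that $u\in T_n$, $a\in L_{n+1}$, and $a$ is not among the last $m-1$ letters of $u$. Then $|G|\ge s|T_n|$. For $q\ge1$, let $F_q$ be the set of words of $G$ that end with a repetition of excess $q+1$ whose period is in class $q$.

Let $w\in G\setminus T_{n+1}$. For some $q\ge0$, the word $w$ has a repetition of excess $q+1$ whose period is in class $q$. This repetition ends at position $n+1$, because the prefix of length $n$ of $w$ is $m$-separated. The definition of $G$ excludes $q=0$. So $w\in F_q$ for some $q$ with $1\le q\le n$, and
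\begin{equation}\label{subtract}
|T_{n+1}|\ge s|T_n|-\sum_{q=1}^{n}|F_q|\,.
\end{equation}

Now let $w\in F_q$, and let $p$ be the period of the corresponding repetition, so that
\begin{equation}\label{copy}
w_i=w_{i-p}\qquad\text{for all }n+1-q\le i\le n+1\,.
\end{equation}
Let $u$ be the prefix of length $n+1-q$ of $w$. That is, we erase all the letters of the excess except the first one. Since $q\ge1$, we have $u\in T_{n+1-q}$. By \eqref{copy} with $i=n+1-q$, the last letter of $u$ also occurs $p$ positions earlier. By Lemma \ref{oneperiod}, $p$ is the only period of class $q$ with this property. So $u$ and $q$ determine $p$, and then \eqref{copy} determines the erased letters. The map $w\mapsto u$ is therefore injective on $F_q$, and \eqref{ih} gives
$$|F_q|\le|T_{n+1-q}|\le\beta^{1-q}|T_n|\,.$$
We substitute this bound in \eqref{subtract} and use \eqref{betaeq}:
$$|T_{n+1}|\ge\Bigl(s-\sum_{q\ge1}\beta^{1-q}\Bigr)|T_n|=\Bigl(s-\frac{\beta}{\beta-1}\Bigr)|T_n|=\beta\,|T_n|\,.$$
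Since $|T_0|=1$, we get $|T_n|\ge\beta^n$ for all $n$. An infinite word exists by K\"onig's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twoletters}]
We recall why every infinite word $w$ over $k\ge2$ letters has a factor of exponent at least $k/(k-1)$. This is clear if two equal letters are at distance at most $k-1$. Otherwise $w_{k+1}=w_1$ and $w_{k+2}=w_2$, which gives a factor of exponent at least $1+2/k\ge k/(k-1)$.

This proves the lower bound on $\RTl(k)$. It also shows that the hypothesis of the first statement implies $\alpha\ge k/(k-1)$ (resp.\ $\alpha>k/(k-1)$). The first statement then follows from Theorem \ref{main} with $m=k-1$. The upper bound on $\RTl(k)$ is Theorem \ref{main} with $m=k-3$.
\end{proof}

Let us compare this proof with the usual one. If the whole excess is erased, the period has to be recorded, and the bound becomes $|F_q|\le m|T_{n-q}|$. The induction then requires $\beta+m/(\beta-1)\le s$, which can be satisfied only if $k\ge m+2\sqrt m$. Keeping one letter replaces the factor $m$ by the factor $\beta$.

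The growth rate in Theorem \ref{main} is also close to optimal. By \eqref{betaeq} we have $\beta\ge s-2$. With identical lists the growth rate is at most $s$, because the last $m-1$ letters are distinct and cannot be used.

As an application, recall that a square-free word is \emph{steady} if it remains square-free after the deletion of any one letter. D\k{e}bski, Grytczuk and Pawlik proved that arbitrarily long steady words can be chosen from lists of size $7$, and they conjectured that size $4$ is enough \cite{DGP}. They also showed, in the proof of their Theorem~1, that a word is steady if it has no factor $xyx$ with $x$ non-empty and $|y|\le|x|$. Every $3$-separated word has this property, so lists of size $6$ suffice.

\section{Lists chosen by an adversary}\label{seconline}
We prove Theorem \ref{online}(a) in the stronger form used for squares in \cite{Ros26}. At each step we forbid a few letters, and the adversary may append any other letter. Running times are counted with comparisons of letters at unit cost.

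\begin{lemma}\label{forbid}
Let $m\ge1$. There is a map $b$, computable in polynomial time, from finite words to sets of at most three letters, with the following property. Let $w$ be an infinite word such that, for all $n\ge0$, the letter $w_{n+1}$ is neither in $b(w_1\ldots w_n)$ nor among the last $m-1$ letters of $w_1\ldots w_n$. Then $w$ is $m$-separated.
\end{lemma}
\begin{proof}
For a word $u$ of length $n$ and $p\ge1$, let $r_p(u)$ be the largest excess of a repetition of period $p$ ending at position $n$, or $0$ if there is none. For every letter $a$,
\begin{equation}\label{update}
r_p(ua)=\begin{cases}r_p(u)+1&\text{if }p\le n\text{ and }a=u_{n+1-p},\\0&\text{otherwise.}\end{cases}
\end{equation}
We define the potential
$$\omega(u)=\sum_{p\,:\,r_p(u)\ge2}2^{\,r_p(u)-\lfloor p/m\rfloor-1}\,,$$
and we call $u$ \emph{safe} if it is $m$-separated and $\omega(u)<1$. The empty word is safe. If $u$ is safe, we let $b(u)$ be the set of letters $a$ such that $\omega(ua)\ge1$. Otherwise we let $b(u)=\emptyset$.

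Let $u$ be safe. By \eqref{update}, summing over all letters $a$ gives
$$\sum_a\omega(ua)=\sum_{p\,:\,r_p(u)\ge1}2^{\,r_p(u)-\lfloor p/m\rfloor}\,.$$
The terms with $r_p(u)\ge2$ add up to $2\omega(u)<2$. By Lemma \ref{oneperiod}, the terms with $r_p(u)=1$ add up to at most $\sum_{q\ge1}2^{1-q}=2$. The total is less than $4$, so $|b(u)|\le3$. Every letter of $b(u)$ occurs in $u$, so $b(u)$ can be computed in polynomial time.

It remains to check that $ua$ is safe whenever $a$ is neither in $b(u)$ nor among the last $m-1$ letters of $u$. We have $\omega(ua)<1$ by the definition of $b$, and we need $r_p(ua)\le\lfloor p/m\rfloor$ for all $p$. If $p<m$, then $r_p(ua)=0$. If $p\ge m$ and $r_p(ua)\le1$, there is nothing to prove. If $r_p(ua)\ge2$, then the term of $\omega(ua)$ associated with $p$ is less than $1$, which is the required inequality. By induction, every prefix of $w$ is safe.
\end{proof}

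\begin{proof}[Proof of Theorem \ref{online}]
Lemma \ref{forbid} excludes at most $m+2$ letters at each step, so every list of size $m+3$ contains an allowed letter. This proves (a).

For (b), let $h=k-2\ge36$. We say that the player loses if she creates a repetition with $p\le he$, since this gives a factor of exponent at least $1+1/h$. The adversary starts with $h$ rounds in which all the letters of the list are new. From then on, each list consists of the last $h$ letters of the word and of two other letters, which we say that he \emph{offers}. The last $h$ letters are distinct unless the player has already lost, and she loses if she picks one of them. So she must pick one of the two offered letters. We say that the adversary \emph{waits} when he offers two letters that have never appeared before. We number the rounds that follow the opening $1,2,\ldots$

The adversary waits during the rounds $1$ to $h+24$. Let
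$$a_1b_1c_1\,a_2b_2c_2\ldots a_8b_8c_8$$
be the letters written in the rounds $1$ to $24$.

In the rounds $h+25$ to $h+32$, he offers $\{a_1,a_2\}$, $\{a_3,a_4\}$, $\{a_5,a_6\}$ and $\{a_7,a_8\}$, and he waits for one round after each offer. After renumbering the triples, the player has written $a_1,\ldots,a_4$. In the rounds $h+33$ to $h+36$, he does the same with $\{b_1,b_2\}$ and $\{b_3,b_4\}$. After renumbering again, for $i\in\{1,2\}$ the player has written factors $a_id_i$ and $b_ie_i$ during the rounds $h+25$ to $h+36$, where $d_i$ and $e_i$ are new letters.

The adversary now waits until the end of round $2h+36$ and then offers $\{a_1,a_2\}$. By symmetry, we may assume that the player picks $a_1$. He next offers $\{d_1,b_1\}$. Picking $d_1$ repeats $a_1d_1$ at distance at most $h+12\le2h$, so she must pick $b_1$. Finally he offers $\{e_1,c_1\}$. Picking $e_1$ repeats $b_1e_1$ at distance at most $h+5\le2h$. Picking $c_1$ repeats $a_1b_1c_1$ at distance at most $2h+36\le3h$. She loses in both cases.

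Every offered letter was either new or last written more than $h$ rounds earlier, so all the lists have size exactly $k$.
\end{proof}

\section{Conclusion}\label{secconcl}
Corollary \ref{twoletters} bounds the cost of lists uniformly over all powers. No such bound holds for arbitrary patterns. Recall that a word \emph{contains} a pattern if one of its factors is obtained from the pattern by substituting non-empty words for the variables. Baker, McNulty and Taylor showed that the pattern
$$\pi=AB\,W\,BC\,X\,CA\,Y\,BA\,Z\,AC$$
is avoided by an infinite word over four letters \cite{BMT}.

\begin{proposition}
For every $k\ge2$, there is a $k$-list assignment such that every infinite word that respects it contains $\pi$.
\end{proposition}
\begin{proof}
By Ramsey's theorem, there is an $n$ such that every $4$-coloring of the pairs of $\{1,\ldots,n\}$ has a monochromatic set of size $2k$. Choose the lists so that every ordered pair of $k$-subsets of $\{1,\ldots,n\}$ appears infinitely often at two consecutive positions. Let $w$ respect these lists, and call a factor \emph{recurrent} if it occurs infinitely often in $w$. For any two $k$-subsets $I$ and $J$, some factor $ab$ with $a\in I$ and $b\in J$ is recurrent.

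Color each pair $a<b$ according to whether $ab$ is recurrent and whether $ba$ is recurrent. Take a monochromatic set of size $2k$, and apply the previous observation to its lower and upper halves, in both orders. It follows that $ab$ is recurrent for all distinct $a,b$ in this set. For three of its letters $a,b,c$, we can thus find occurrences of $ab$, $bc$, $ca$, $ba$ and $ac$ in this order, separated by non-empty words.
\end{proof}

For powers, we suspect that the answer to Question \ref{qdejean} is positive, at least for large $k$. Theorem \ref{online}(b) shows that a proof would have to use the fact that the lists are fixed in advance. In particular it cannot follow the route taken for squares and cubes in \cite{Ros22,BR,Ros26}, since those arguments also apply online.

In the online setting, for $m\ge37$, the least list size that avoids the exponents greater than $1+1/m$ is either $m+2$ or $m+3$. We do not know which. Our argument cannot reach $m+2$ as it stands, because $\beta+\beta/(\beta-1)\ge4$ for all $\beta>1$.

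Finally, the estimates in Lemma \ref{lastchange} are wasteful, and weights such as those of \cite{Ros22} might lower the bound $k\ge7$. We do not know whether the inequality of that lemma holds for $k=3$. If it does, then Question \ref{qcount} has a positive answer in its original form.

\begin{thebibliography}{99}
\bibitem{BMT} K.~A. Baker, G.~F. McNulty and W.~Taylor. Growth problems for avoidable words. \emph{Theoret. Comput. Sci.} 69 (1989), 319--345.
\bibitem{BR} V.~Bui and M.~Rosenfeld. There exist infinite cube-free words over any sequence of binary alphabets. arXiv:2512.03670, 2025.
\bibitem{Carpi} A.~Carpi. On Dejean's conjecture over large alphabets. \emph{Theoret. Comput. Sci.} 385 (2007), 137--151.
\bibitem{CR} J.~Currie and N.~Rampersad. A proof of Dejean's conjecture. \emph{Math. Comp.} 80 (2011), 1063--1070.
\bibitem{DGP} M.~D\k{e}bski, J.~Grytczuk and B.~Pawlik. Extensions and reductions of square-free words. arXiv:2209.08507, 2022.
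\bibitem{Dejean} F.~Dejean. Sur un th\'eor\`eme de Thue. \emph{J. Combin. Theory Ser. A} 13 (1972), 90--99.
\bibitem{Donner} Q.~Donner. On the number of list-colorings. \emph{J. Graph Theory} 16 (1992), 239--245.
\bibitem{GKM} J.~Grytczuk, J.~Kozik and P.~Micek. New approach to nonrepetitive sequences. \emph{Random Structures Algorithms} 42 (2013), 214--225.
\bibitem{GPZ} J.~Grytczuk, J.~Przyby\l o and X.~Zhu. Nonrepetitive list colourings of paths. \emph{Random Structures Algorithms} 38 (2011), 162--173.
\bibitem{Miller} J.~S. Miller. Two notes on subshifts. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1617--1622.
\bibitem{Pansiot} J.-J. Pansiot. \`A propos d'une conjecture de F.~Dejean sur les r\'ep\'etitions dans les mots. \emph{Discrete Appl. Math.} 7 (1984), 297--311.
\bibitem{Rao} M.~Rao. Last cases of Dejean's conjecture. \emph{Theoret. Comput. Sci.} 412 (2011), 3010--3018.
\bibitem{Ros20} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27(3) (2020), P3.43.
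\bibitem{Ros21} M.~Rosenfeld. Lower-bounds on the growth of power-free languages over large alphabets. \emph{Theory Comput. Syst.} 65 (2021), 1110--1116.
\bibitem{Ros22} M.~Rosenfeld. Avoiding squares over words with lists of size three amongst four symbols. arXiv:2104.09965, 2021.
\bibitem{Ros26} M.~Rosenfeld. Avoiding squares over words with lists of size three. arXiv:2611.26768, 2026.
\bibitem{RS} M.~Rosenfeld and A.~Shen. Local obstructions in sequences revisited. arXiv:2503.20529, 2025.
\bibitem{Thue06} A.~Thue. \"Uber unendliche Zeichenreihen. \emph{Norske Vid. Selsk. Skr. Mat. Nat. Kl.} 7 (1906), 1--22.
\bibitem{Wood} D.~R. Wood. Nonrepetitive graph colouring. \emph{Electron. J. Combin.} (2021), Dynamic Survey DS24.
\end{thebibliography}

\end{document}
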